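\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\FF{\mathbb{F}}
\newcommand\emb{\mathrm{emb}}
\newcommand\tr{\mathrm{tr}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\db{\bar d}
\newcommand\mat[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Quadrilateral removal in sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The graph removal lemma says that a graph containing many edge-disjoint
copies of a fixed graph contains very many copies altogether. It gives no
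information about graphs with $o(n^2)$ edges. Solymosi conjectured that for
the quadrilateral there is an analogue at the scale of the Tur\'an number:
an $n$-vertex graph that is the union of $\Theta(n^{3/2})$ edge-disjoint
quadrilaterals should contain $\Omega(n^2)$ quadrilaterals.

We show that this is false, by a power of $n$: there are such graphs with
only $O(n^{7/4})$ quadrilaterals. A second construction has
$(1/2-o(1))n^{3/2}$ edges, the most that any counterexample can have. We
also determine exactly the densities at which the normalized removal lemma
for quadrilaterals holds.

Our examples illustrate an observation of Bollob\'as and Riordan: subgraph
counts control the codegrees of all but $o(n^2)$ pairs of vertices, and in a
sparse graph the remaining pairs may affect every edge. We construct the
examples using biadditive maps with very few zero divisors.
\end{abstract}

\tableofcontents

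\section{Introduction}

The removal lemma, which goes back to Ruzsa and Szemer\'edi~\cite{RS}, is one
of the basic tools for dense graphs. It states that if an $n$-vertex graph
contains $o(n^{|F|})$ copies of a fixed graph $F$, then all these copies can
be destroyed by deleting $o(n^2)$ edges. Much effort has gone into finding
versions for sparse graphs. These are known for subgraphs of random graphs,
by work of Conlon and Gowers~\cite{CG}, and for subgraphs of sufficiently
pseudorandom graphs, by work of Conlon, Fox and Zhao~\cite{CFZ}; see
Conlon~\cite{Con} for a recent survey.

When $F$ is bipartite one may hope to do without a host graph, since the
assumption that there are few copies of $F$ already limits the number of
edges. The first case is the quadrilateral $C_4$. By results of K\H ov\'ari,
S\'os and Tur\'an~\cite{KST}, Erd\H os, R\'enyi and S\'os~\cite{ERS} and
Brown~\cite{Brown}, the largest $C_4$-free graphs on $n$ vertices have
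$(1/2+o(1))n^{3/2}$ edges, while a random graph of this density contains
$\Theta(n^2)$ quadrilaterals. Solymosi conjectured that every $n$-vertex graph
that is the union of $\Theta(n^{3/2})$ edge-disjoint quadrilaterals contains
$\Omega(n^2)$ quadrilaterals. The conjecture is recorded by Timmons and
Verstra\"ete~\cite{TV}.

There have been results on both sides. Timmons and Verstra\"ete used Sidon
sets to disprove a related conjecture of Solymosi for infinitely many other
bipartite graphs. For $C_4$ itself, constructions of this kind give graphs
with $n^{3/2-o(1)}$ edges in which every edge lies in exactly one
quadrilateral; see~\cite{TV} and Fei~\cite{Fei}. This does not contradict the
conjecture, since a loss of the same type occurs in the dense removal lemma.
In the positive direction, Conlon, Fox, Sudakov and Zhao~\cite{CFSZ} proved a
removal lemma at exactly this scale: a graph with $o(n^2)$ copies of $C_4$
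and $o(n^{5/2})$ copies of $C_5$ can be made $\{C_3,C_5\}$-free by deleting
$o(n^{3/2})$ edges. Solymosi's conjecture would allow one to add $C_4$ to the
list of cycles removed.

Our main aim is to disprove the conjecture. In Theorem~\ref{th_main} we
construct, for infinitely many $n$, a bipartite graph with $(n/2)^{3/2}$ edges
that is a union of edge-disjoint quadrilaterals and contains $O(n^{7/4})$
quadrilaterals in all. In Theorem~\ref{th_half} we give a counterexample with
$(1/2-o(1))n^{3/2}$ edges, in which every $C_4$-free subgraph has only
$O(n^{17/12})$ edges. The constant $1/2$ cannot be increased. We do not decide
the weaker conjecture that a graph in which every edge lies in
\emph{exactly one} quadrilateral has $o(n^{3/2})$ edges.

Our examples can be described in terms of the work of Bollob\'as and Riordan~\cite{BR} on metrics
for sparse graphs. They normalize subgraph counts by the edge density, and
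read these counts as moments of random variables such as the codegree of a
random pair of vertices. When the moments are as small as possible, the
variable is almost constant, or \emph{flat}. They point out that flatness
leaves a set of $o(n^2)$ exceptional pairs, and that in a sparse graph this
set is large enough to account for all the edges. In~\cite{BR} this is the
obstacle to counting triangles. Here a similar effect hides quadrilaterals: we make
the codegree flat, and place the exceptional pairs so that they form disjoint
complete bipartite graphs covering every edge. To place them we adapt a lifting
construction for translation planes due to Hiramine, Matsumoto and
Oyama~\cite{HMO}.

The paper is arranged as follows. In Section~\ref{sec_counts} we state the
conjecture in terms of normalized counts, and see what the moments of the
codegree do and do not imply. Section~\ref{sec_lift} contains the main
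construction. In Section~\ref{sec_dens} we give the second construction, and
use it to find all densities at which quadrilateral removal fails. We finish
in Section~\ref{sec_end} with some open questions.

We write $e(G)$ for the number of edges of $G$, and $X(G)$ for its number of
quadrilaterals, i.e., of subgraphs isomorphic to $C_4$. In a sequence $(G_n)$,
the graph $G_n$ has $n$ vertices, and $n$ runs through some infinite set.

\section{Quadrilateral counts for sparse graphs}\label{sec_counts}

\subsection{Normalized counts and removal}

Let $p=p(n)\in(0,1]$. Following~\cite{BR}, for a fixed graph $F$ and an
$n$-vertex graph $G$ set
\[
 s_p(F,G)=\frac{\emb(F,G)}{p^{e(F)}\,n(n-1)\cdots(n-|F|+1)}
 \quad\hbox{and}\quad
 t_p(F,G)=\frac{\hom(F,G)}{p^{e(F)}\,n^{|F|}},
\]
where $\hom$ counts homomorphisms and $\emb$ counts injective homomorphisms.
Note that $\emb(C_4,G)=8X(G)$.

We say that \emph{quadrilateral removal holds at density $p$} if, whenever
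$s_p(C_4,G_n)\to0$, the graph $G_n$ can be made $C_4$-free by deleting
$o(pn^2)$ edges. The case of interest is $p=n^{-1/2}$, when the hypothesis
reads $X(G_n)=o(n^2)$.

\begin{conjecture}[Solymosi; see \cite{TV}]\label{c_sol}
If $G_n$ is the union of $\Theta(n^{3/2})$ edge-disjoint quadrilaterals, then
$X(G_n)=\Omega(n^2)$.
\end{conjecture}

This is equivalent to quadrilateral removal at density $n^{-1/2}$. Indeed, to
destroy a family of edge-disjoint quadrilaterals one must delete an edge from
each, and deleting all edges of a maximal such family destroys every
quadrilateral.

The simplest example has exactly the conjectured behaviour.

\begin{example}
{\bf A blown-up extremal graph.}
Take a $C_4$-free graph on $n/2$ vertices with all degrees $\Theta(\sqrt n)$,
and replace each vertex by two copies. Each edge becomes a quadrilateral, so
the new graph is the union of $\Theta(n^{3/2})$ edge-disjoint quadrilaterals.
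However, the two copies of a vertex have $\Theta(\sqrt n)$ common neighbours,
so there are $\Theta(n^2)$ quadrilaterals altogether.
\end{example}

\subsection{Flatness of the codegree}

Let $G$ have $n$ vertices and average degree $\db$. Let $Z=Z(G)$ be the
\emph{codegree}, i.e., the number of common neighbours, of a uniformly random
pair of distinct vertices. Then
\begin{equation}\label{mom}
 \E Z=\frac{\sum_v d(v)(d(v)-1)}{n(n-1)}
 \quad\hbox{and}\quad
 \E\bigl(Z(Z-1)\bigr)=\frac{8X(G)}{n(n-1)}.
\end{equation}
By convexity, $\E Z\ge m$, where $m=\db(\db-1)/(n-1)$. If $m\ge1$, a second
application of convexity gives the familiar bound
\begin{equation}\label{conv}
 8X(G)\ge n(n-1)\,m(m-1).
\end{equation}
In particular, if $c>1/2$ and $e(G_n)\ge(c+o(1))n^{3/2}$, then
$m\ge4c^2+o(1)$, so $X(G_n)=\Omega(n^2)$. Thus a counterexample to
Conjecture~\ref{c_sol} has at most $(1/2+o(1))n^{3/2}$ edges.

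At this boundary, the moment and eigenvalue arguments of~\cite[Section 3]{BR}
show that a graph with few quadrilaterals is very well behaved.

\begin{lemma}\label{l_flat}
Let $p=n^{-1/2}$, and suppose that $e(G_n)=(1/2+o(1))n^{3/2}$ and
$X(G_n)=o(n^2)$. Then
\begin{enumerate}
\item[(i)] $\E\bigl((Z(G_n)-1)^2\bigr)\to0$;
\item[(ii)] $e(S,T)=p|S||T|+o(pn^2)$, uniformly over $S,T\subset V(G_n)$;
\item[(iii)] $t_p(C_k,G_n)\to1$ for every $k\ge5$.
\end{enumerate}
\end{lemma}

Here $e(S,T)$ counts ordered pairs. Statement (ii) says that $G_n$ converges to
the constant kernel $1$ in the normalized cut metric of~\cite{BR}.

\begin{proof}
From \eqref{mom} we have $\E Z\ge1-o(1)$ and $\E(Z(Z-1))=o(1)$. Hence
\[
 \E\bigl((Z-1)^2\bigr)=\E\bigl(Z(Z-1)\bigr)-\E Z+1\le o(1),
\]
proving (i). In particular $\E Z\to1$, so $\sum_vd(v)^2=(1+o(1))n^2$. Since
$\sum_vd(v)=(1+o(1))n^{3/2}$, it follows that
$\sum_v(d(v)-\sqrt n)^2=o(n^2)$. Thus the maximum degree is $o(n)$.

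Let $A$ be the adjacency matrix and $J$ the all-ones matrix. By (i), the
off-diagonal part of $A^2-J$ has Frobenius norm $o(n)$, and we have just seen
that its diagonal entries are $o(n)$. So $\|A^2-J\|=o(n)$ in the operator norm.
It follows that the largest eigenvalue of $A$ is $\la_1=(1+o(1))\sqrt n$, that
all other eigenvalues are $o(\sqrt n)$ in absolute value, and that the unit
eigenvector $\phi$ for $\la_1$ satisfies $\phi^TJ\phi=(1-o(1))n$. Consequently
$\|A-pJ\|=o(\sqrt n)$, which gives (ii).

Finally, $\tr(A^4)\le8X(G_n)+2\sum_vd(v)^2=O(n^2)$. Hence for $k\ge5$ the
eigenvalues other than $\la_1$ contribute $o(n^{k/2})$ to
$\tr(A^k)=\hom(C_k,G_n)$. This proves (iii).
\end{proof}

\subsection{Exceptional pairs}

Lemma~\ref{l_flat} makes a graph with few quadrilaterals look much like a
projective plane, and so might be taken as evidence for
Conjecture~\ref{c_sol}. But flatness permits $o(n^2)$ pairs to have codegree
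greater than~$1$, and $O(n^{3/2})$ such pairs would be enough to put every edge
into a quadrilateral. The difficulty is to create these pairs without
disturbing the others. We shall do so in a rigid way.

Let $a,b\ge2$. Call a graph $G$ \emph{$(a,b)$-tiled} if its edge set is
partitioned into copies of $K_{a,b}$, called \emph{tiles}, in such a way that
every quadrilateral of $G$ lies in a single tile.

\begin{lemma}\label{l_tile}
Let $G$ be $(a,b)$-tiled.
\begin{enumerate}
\item[(i)] $X(G)=(a-1)(b-1)e(G)/4$.
\item[(ii)] If $a$ and $b$ are even, then $G$ is the union of $e(G)/4$
edge-disjoint quadrilaterals.
\item[(iii)] Every $C_4$-free subgraph of $G$ has at most
$(1/a+1/\sqrt b)\,e(G)$ edges.
\item[(iv)] If we replace each tile by a collection of vertex-disjoint copies
of $K_{a',b'}$ inside it, where $a',b'\ge2$, then the resulting graph is
$(a',b')$-tiled.
\end{enumerate}
\end{lemma}
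\begin{proof}
There are $e(G)/(ab)$ tiles, each with $\binom a2\binom b2$ quadrilaterals,
which gives (i). For (ii), split both classes of each tile into pairs.

For (iii), consider a $C_4$-free subgraph of $K_{a,b}$, and let
$d_1,\dots,d_b$ be the degrees in the class of size $b$. Then
$\sum_jd_j(d_j-1)\le a(a-1)$, so $\sum_j\max\{d_j-1,0\}^2\le a^2$. By the
Cauchy--Schwarz inequality, $\sum_jd_j\le b+a\sqrt b$. Now sum over the tiles.

For (iv), a quadrilateral in the new graph lies in one of the old tiles. Being
connected, it lies in one of the new tiles inside that tile.
\end{proof}

So to disprove Conjecture~\ref{c_sol} it suffices to find $(a,b)$-tiled graphs
with $\Theta(n^{3/2})$ edges, $a$ and $b$ even, and $ab=o(\sqrt n)$.

\section{Biadditive maps and lifting}\label{sec_lift}

\subsection{From maps to graphs}

Let $U$, $U'$ and $W$ be abelian groups of the same order $Q$, and let
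$B:U\times U'\to W$ be additive in each variable. Define a bipartite graph
$G_B$ with vertex classes $U\times W$ and $U'\times W$ by joining $(x,y)$ to
$(a,b)$ if and only if
\[
 y+b=B(x,a).
\]
This graph has $2Q^2$ vertices and is $Q$-regular. When $B$ has no zero
divisors, this is the usual construction of the affine part of a semifield
plane (see Knuth~\cite{Knuth}), and $G_B$ is $C_4$-free. We shall allow a few
zero divisors.

Let $S\subset U$ and $T\subset U'$ be non-trivial subgroups. We say that $B$
has \emph{defect} $S\times T$ if, for non-zero $s\in U$ and $t\in U'$, we have
$B(s,t)=0$ exactly when $s\in S$ and $t\in T$.

\begin{lemma}\label{l_graph}
If $B$ has defect $S\times T$, then $G_B$ is $(|S|,|T|)$-tiled. The tile
containing an edge is the union of the quadrilaterals through that edge.
\end{lemma}
\begin{proof}
Fix an edge joining $(x,y)$ to $(a,b)$. The neighbours of $(a,b)$ are the
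vertices
\[
 u_s=\bigl(x+s,\;y+B(s,a)\bigr),\qquad s\in U,
\]
and the neighbours of $(x,y)$ are the vertices
\[
 v_t=\bigl(a+t,\;b+B(x,t)\bigr),\qquad t\in U'.
\]
Our edge is $u_0v_0$. Since $y+b=B(x,a)$, we have
\[
 y+B(s,a)+b+B(x,t)=B(x+s,a+t)-B(s,t).
\]
So $u_s$ is joined to $v_t$ if and only if $B(s,t)=0$. It follows that
$\{u_s:s\in S\}$ and $\{v_t:t\in T\}$ span a complete bipartite graph $K$, and
that $K$ is exactly the union of the quadrilaterals through $u_0v_0$.

The same applies to every edge. If $f$ is any other edge of $K$, then the union
of the quadrilaterals through $f$ contains $K$, and has the same number of
edges as $K$, so it is equal to $K$. Hence these complete bipartite graphs
partition the edge set, and each quadrilateral lies in one of them.
\end{proof}

We thus need a defect with $|S||T|=o(Q)$. The most obvious candidate just fails.

\begin{example}\label{ex_dual}
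{\bf The dual numbers.}
Let $B$ be multiplication in the ring $\FF_q[\eps]/(\eps^2)$. Then $Q=q^2$, and
$B$ has defect $\FF_q\eps\times\FF_q\eps$. The graph $G_B$ is $(q,q)$-tiled, so
by Lemma~\ref{l_tile} it has $\Theta(n^2)$ quadrilaterals, as Solymosi's
conjecture predicts.
\end{example}

Nevertheless, this example will be our starting point. We shall enlarge it
repeatedly while keeping $S$ fixed.

\subsection{The lifting lemma}

Write
\[
 N=\mat0100 .
\]
Let $F$ be a finite field containing $\FF_q$. Call an $\FF_q$-linear space $U$
of $2$-by-$2$ matrices over $F$ \emph{almost nonsingular} if $|U|=|F|^2$ and the
singular matrices in $U$ are precisely the $q$ matrices $\la N$ with
$\la\in\FF_q$. For $F=\FF_q$, the matrices
\begin{equation}\label{base}
 \mat ab0a,\qquad a,b\in\FF_q,
\end{equation}
form such a space. This is Example~\ref{ex_dual} in matrix form.

Hiramine, Matsumoto and Oyama~\cite{HMO} showed how to pass from a set of
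$2$-by-$2$ matrices over $F$ with nonsingular differences to such a set over the
quadratic extension of $F$. The construction below is theirs. The additional
point is that it can carry along one line of singular matrices without
creating any more.

\begin{lemma}\label{l_lift}
Let $K$ be the quadratic extension of $F$. If there is an almost nonsingular
space over $F$, then there is one over $K$.
\end{lemma}
\begin{proof}
Write $u\mapsto\bar u$ for the non-trivial automorphism of $K$ over $F$, and
fix $\omega\in K\setminus F$. For a matrix
\[
 M=\mat abcd
\]
over $F$, set $v(M)=b+a\omega$ and $w(M)=d+c\bar\omega$. The map
$M\mapsto(v(M),w(M))$ is $F$-linear and injective. Writing $v$ and $w$ for these
two values, we have
\[
 vw=bd+ac\,\omega\bar\omega+ad\,\omega+bc\,\bar\omega ,
\]
so $vw-\overline{vw}=(\omega-\bar\omega)\det M$. Therefore
\begin{equation}\label{key}
 v(M)w(M)\in F\quad\hbox{if and only if}\quad\det M=0 .
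\end{equation}

Given an almost nonsingular space $U$ over $F$, let
\[
 U^+=\left\{\mat{u}{v(M)}{w(M)}{\bar u}:\ u\in K,\ M\in U\right\}.
\]
This is an $\FF_q$-linear space with $|K||F|^2=|K|^2$ elements. Since
$v(\la N)=\la$ and $w(\la N)=0$, it contains the matrices $\la N$, $\la\in\FF_q$.

Suppose that the matrix corresponding to $(u,M)$ is singular. Then
$v(M)w(M)=u\bar u\in F$, so $M$ is singular by \eqref{key}. Hence $M=\la N$ for
some $\la\in\FF_q$. But then $w(M)=0$, so $u\bar u=0$ and $u=0$. Thus our matrix
is $\la N$, as required.
\end{proof}

\subsection{The counterexample}

We can now prove our main result.

\begin{theorem}\label{th_main}
Let $q$ be a prime power, let $i\ge0$, and set $r=q^{2^i}$. Then there is an
$r^2$-regular bipartite graph on $2r^4$ vertices that is $(q,r)$-tiled.

In particular, for infinitely many $n$ there is a bipartite graph on $n$
vertices with $(n/2)^{3/2}$ edges that is a union of edge-disjoint
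quadrilaterals and contains fewer than $\frac14(n/2)^{7/4}$ quadrilaterals.
Hence Conjecture~\ref{c_sol} is false.
\end{theorem}
\begin{proof}
Starting from \eqref{base} and applying Lemma~\ref{l_lift} $i$ times, we obtain
an almost nonsingular space $U$ over $\FF_r$. Let $U'=W=\FF_r^2$, regarded as
column vectors, and set $B(M,t)=Mt$. All three groups have order $r^2$.

If $M$ and $t$ are non-zero, then $Mt=0$ exactly when $M\in\FF_qN$ and
$t\in\ker N$. So $B$ has defect $\FF_qN\times\ker N$, where the factors have
orders $q$ and $r$. The first statement now follows from Lemma~\ref{l_graph}.

For the second, take $q=2$, and let $n=2r^4$. The graph has $r^6=(n/2)^{3/2}$
edges. By Lemma~\ref{l_tile} it is a union of edge-disjoint quadrilaterals, and
the total number of quadrilaterals is $r^6(r-1)/4<\frac14(n/2)^{7/4}$.
\end{proof}

Since these graphs are bipartite, they contain no copies of $C_5$. So the
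conclusion of the removal lemma of Conlon, Fox, Sudakov and Zhao quoted in the
introduction cannot be extended to include $C_4$.

With $q=2$ the admissible values of $n$ are very sparse, and about half of the
edges can be kept in a $C_4$-free subgraph. Letting $q$ grow improves both
features, at little cost.

\begin{corollary}\label{c_alln}
There is a sequence $(G_n)$ of bipartite graphs, defined for all $n$, with
$e(G_n)=(1-o(1))(n/2)^{3/2}$ and $X(G_n)\le n^{7/4+o(1)}$, such that $G_n$ is a
union of edge-disjoint quadrilaterals and every $C_4$-free subgraph of $G_n$
has $o(n^{3/2})$ edges.
\end{corollary}
\begin{proof}
First fix $i$. For large $n$, let $q$ be the largest prime such that
$r=q^{2^i}$ satisfies $2r^4\le n$. By the prime number theorem, $2r^4\sim n$.
Take the graph of Theorem~\ref{th_main}, replace each tile by a copy of
$K_{q-1,r-1}$ inside it, and add isolated vertices to reach $n$ vertices.

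The resulting graph has $(1-o(1))(n/2)^{3/2}$ edges. Both $q-1$ and $r-1$ are
even, so by Lemma~\ref{l_tile} it is a union of edge-disjoint quadrilaterals.
The same lemma shows that it has at most $qr^7\le n^{7/4+2^{-i-2}}$
quadrilaterals, and that its $C_4$-free subgraphs have $o(n^{3/2})$ edges. Now
let $i$ tend to infinity sufficiently slowly with $n$.
\end{proof}

\section{Other densities}\label{sec_dens}

\subsection{The extremal density}

We saw from \eqref{conv} that a graph with $o(n^2)$ quadrilaterals has at most
$(1/2+o(1))n^{3/2}$ edges. One might hope that removal holds at least for graphs
attaining this bound, which are highly constrained by Lemma~\ref{l_flat}. To
show that it does not, we need a map $B$ symmetric enough for $G_B$ to be
folded onto one of its vertex classes, just as the graphs of~\cite{Brown,ERS}
are obtained from a projective plane by a polarity.

Let $q\equiv1\pmod3$ be prime, and let $g\in\FF_q$ be an element that is not a
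cube. For $s=(s_1,s_2,s_3)$ and $t=(t_1,t_2,t_3)$ in $\FF_q^3$, set
\begin{equation}\label{B3}
 B(s,t)=\bigl(s_1t_2-s_2t_1,\ \ s_2t_3+s_3t_2-s_1t_1,\ \
 s_1t_3+s_3t_1+g\,s_2t_2\bigr).
\end{equation}
Let $L=\{(0,0,z):z\in\FF_q\}$.

\begin{lemma}\label{l_three}
The map \eqref{B3} has defect $L\times L$.
\end{lemma}
\begin{proof}
Clearly $B$ vanishes on $L\times L$. Suppose that $s$ and $t$ are non-zero and
$B(s,t)=0$. If $s\in L$, then $s_3\ne0$, and the last two coordinates of
$B(s,t)$ give $t_1=t_2=0$. Similarly, $t\in L$ implies $s\in L$.

Suppose then that neither lies in $L$. From the first coordinate,
$(t_1,t_2)=\la(s_1,s_2)$ for some $\la\ne0$. Setting $z=t_3+\la s_3$, the other
two coordinates give
\[
 s_2z=\la s_1^2\quad\hbox{and}\quad s_1z=-\la g s_2^2 .
\]
Hence $\la s_1^3=s_1s_2z=-\la gs_2^3$, so $s_1^3=g(-s_2)^3$. As $g$ is not a
cube, this forces $s_1=s_2=0$, a contradiction.
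\end{proof}

\begin{remark}
The determinant of the linear map $t\mapsto B(s,t)$ is $s_1^3+gs_2^3$, which
defines three conjugate lines in the projective plane. For the field
$\FF_{q^3}$, and for the three-dimensional twisted fields of Albert~\cite{Alb},
the determinant also defines three conjugate lines, but these form a triangle
with no rational point. Here they are concurrent, and their common point is
the only rational one.
\end{remark}

\begin{lemma}\label{l_fold}
For every prime $q\equiv1\pmod3$ there is a $(q,q)$-tiled graph $\Gamma_q$ with
$q^6$ vertices and $(q^9-q^6)/2\le e(\Gamma_q)\le q^9/2$.
\end{lemma}
\begin{proof}
Define $\theta:\FF_q^3\to\FF_q^3$ by $\theta(w_1,w_2,w_3)=(-w_1,w_2,w_3)$, and
note that $B(t,s)=\theta B(s,t)$. On $V=\FF_q^3\times\FF_q^3$, write
$(x,y)\sim(a,b)$ if
\[
 y+\theta b=B(x,a).
\]
Applying $\theta$ to this equation shows that $\sim$ is symmetric.

Let $D$ be the bipartite graph whose classes are two copies of $V$, with $u$ in
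the first joined to $v$ in the second when $u\sim v$. Relabelling $(a,b)$ as
$(a,\theta b)$ in the second class turns $D$ into $G_B$. So $D$ has $q^9$ edges
and, by Lemmas~\ref{l_graph} and~\ref{l_three}, it is $(q,q)$-tiled. We write a
tile as a pair $(P,R)$ of subsets of $V$. Interchanging the two classes is an
automorphism of $D$, and the tiles are determined by the quadrilaterals, so if
$(P,R)$ is a tile then so is $(R,P)$.

Since $y+\theta y=(0,2y_2,2y_3)$, and the first coordinate of $B(x,x)$ is zero,
there are exactly $q^4$ elements $u\in V$ with $u\sim u$. A tile with
$P\cap R\ne\emptyset$ contains the edge of $D$ corresponding to such an element.
Hence there are at most $q^4$ such tiles, with at most $q^6$ edges in total.
Discard them.

The remaining tiles come in pairs $\{(P,R),(R,P)\}$ with $P\cap R=\emptyset$.
For each pair, place on $V$ the complete bipartite graph with classes $P$ and
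$R$. These copies of $K_{q,q}$ are edge-disjoint; let $\Gamma_q$ be their union.
It has the stated number of edges. A quadrilateral in $\Gamma_q$ lifts to a
quadrilateral in $D$, which lies in a single tile, so $\Gamma_q$ is
$(q,q)$-tiled.
\end{proof}

\begin{theorem}\label{th_half}
There is a sequence $(G_n)$, defined for all $n$, with
\[
 e(G_n)=(1/2-o(1))n^{3/2}\quad\hbox{and}\quad X(G_n)=O(n^{11/6}),
\]
such that $G_n$ is a union of edge-disjoint quadrilaterals and every $C_4$-free
subgraph of $G_n$ has $O(n^{17/12})$ edges.
\end{theorem}
\begin{proof}
For large $n$, let $q$ be the largest prime with $q\equiv1\pmod3$ and
$q^6\le n$. By the prime number theorem for arithmetic progressions,
$q^6\sim n$. Replace each tile of $\Gamma_q$ by a copy of $K_{q-1,q-1}$ inside
it, and add isolated vertices. The resulting graph has $(1/2-o(1))q^9$ edges. By
Lemma~\ref{l_tile} it is a union of edge-disjoint quadrilaterals, it has
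$O(q^{11})$ quadrilaterals, and its $C_4$-free subgraphs have $O(q^{17/2})$
edges.
\end{proof}

Lemma~\ref{l_flat} applies both to these graphs and to extremal $C_4$-free
graphs. With $p=n^{-1/2}$, the two sequences therefore have the same limit in
the cut metric, the same limit of $s_p(C_4,\cdot)$, and the same limit of
$t_p(C_k,\cdot)$ for every $k\ge5$. Yet one sequence is $C_4$-free, while the
other can be made so only by deleting almost all of its edges.

\subsection{Extensions to lower densities}

There are two ranges in which quadrilateral removal holds for simple reasons.
If $p$ is small, there are fewer quadrilaterals than edges, and we may delete
an edge from each. If $p$ is large, then \eqref{conv} shows that a graph with
few quadrilaterals has few edges. These turn out to be the only such ranges.
For $n^{-2/3}\ll p\le n^{-1/2-\eps}$, the failure of removal can also be deduced
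from the constructions with $n^{3/2-o(1)}$ edges mentioned in the introduction;
the argument below covers the whole interval up to and including
$p=\Theta(n^{-1/2})$.

\begin{theorem}\label{th_range}
Let $p=p(n)\in(0,1]$. Quadrilateral removal fails at density $p$ if and only if
there is an infinite set of $n$ along which $pn^{2/3}\to\infty$ and $pn^{1/2}$
is bounded.
\end{theorem}
\begin{proof}
Suppose first that there is such a set, and restrict $n$ to it. Choose $q$ as in
the proof of Theorem~\ref{th_half}, and let $\rho$ be the largest even integer
not exceeding $\min\{pn^{2/3},q\}$. Since $pn^{2/3}=O(n^{1/6})=O(q)$, we have
$\rho=\Theta(pn^{2/3})$, and $\rho\to\infty$.

Replace each of the $\Theta(q^7)$ tiles of $\Gamma_q$ by $\lfloor q/\rho\rfloor$
vertex-disjoint copies of $K_{\rho,\rho}$, and add isolated vertices to obtain
$G_n$. By Lemma~\ref{l_tile},
\[
 e(G_n)=\Theta(q^8\rho)=\Theta(pn^2)
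 \quad\hbox{and}\quad
 X(G_n)=\Theta(q^8\rho^3)=\Theta(p^4n^4/\rho).
\]
Thus $s_p(C_4,G_n)\to0$. On the other hand, every $C_4$-free subgraph of $G_n$
has $O(\rho^{-1/2}e(G_n))$ edges, so removal fails.

Now suppose that there is no such set, and let $s_p(C_4,G_n)\to0$. Every
subsequence has a further subsequence along which either $pn^{2/3}$ is bounded
or $pn^{1/2}\to\infty$, so it suffices to treat these two cases.

In the first case $X(G_n)=o(p^4n^4)=o(pn^2)$, and we delete one edge from each
quadrilateral. In the second case, suppose that $e(G_n)\ge\eps pn^2$ for some
$\eps>0$ and infinitely many $n$. For these $n$, the quantity $m$ in
\eqref{conv} is at least $(4\eps^2-o(1))p^2n$, which tends to infinity. So
\eqref{conv} gives $s_p(C_4,G_n)\ge16\eps^4-o(1)$, a contradiction. Hence
$e(G_n)=o(pn^2)$, and we may delete all the edges.
\end{proof}

\section{Discussion and closing remarks}\label{sec_end}

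Theorem~\ref{th_range} settles when the normalized removal lemma for $C_4$
holds, but a quantitative problem remains. Let $\gamma$ be the infimum of those
$\alpha$ for which there is a sequence $(G_n)$, with $G_n$ the union of
$\Theta(n^{3/2})$ edge-disjoint quadrilaterals, such that $X(G_n)=O(n^\alpha)$.
Conjecture~\ref{c_sol} asserted in particular that $\gamma=2$. We now know that
\[
 3/2\le\gamma\le7/4 .
\]

At the lower end lies the weaker conjecture of Solymosi, the case $H=C_4$ of
Conjecture~1 in~\cite{TV}, that a graph in which every edge is in exactly one
quadrilateral has $o(n^{3/2})$ edges. In our terminology, this concerns
$(2,2)$-tiled graphs. Theorem~\ref{th_main} brings one side of the tiles down to
$2$, but the other side has size of order $n^{1/4}$, because the kernel of a
singular matrix over $\FF_r$ has at least $r$ elements. By Lemma~\ref{l_graph},
a positive answer to the following question would disprove the weaker
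conjecture too.

\begin{question}
Are there arbitrarily large $m$ for which some bilinear map
$B:\FF_2^m\times\FF_2^m\to\FF_2^m$ vanishes on exactly one pair of non-zero
vectors?
\end{question}

The higher moments of the codegree suggest a possible repair of
Conjecture~\ref{c_sol}. In a tiled graph, every copy of $K_{2,t}$ with $t\ge2$
lies in a single tile. So for fixed $t\ge3$, the graphs of
Theorem~\ref{th_main} with $q=2$ contain $\Theta(n^{(5+t)/4})$ copies of
$K_{2,t}$, and those of Theorem~\ref{th_half} contain $\Theta(n^{(9+t)/6})$.
With $p=n^{-1/2}$, in both cases $s_p(K_{2,3},G_n)$ is bounded away from zero
and infinity, while $s_p(K_{2,4},G_n)\to\infty$. Thus neither sequence has
bounded subgraph counts in the sense of~\cite{BR}. Since the two constructions
are quite different, their agreement at $t=3$ may not be an accident.

\begin{question}
Suppose that $G_n$ contains $o(n^2)$ copies of $C_4$ and $o(n^2)$ copies of
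$K_{2,3}$. Can $G_n$ be made $C_4$-free by deleting $o(n^{3/2})$ edges?
\end{question}

A $(2,2)$-tiled graph contains no copy of $K_{2,3}$, so a positive answer here
would prove the weaker conjecture. In particular, at most one of our two
questions has a positive answer.

\begin{thebibliography}{99}

\bibitem{Alb} A.A.~Albert,
 Generalized twisted fields,
 {\em Pacific J. Math.} {\bf 11} (1961), 1--8.

\bibitem{BR} B.~Bollob\'as and O.~Riordan,
 Metrics for sparse graphs,
 in {\em Surveys in Combinatorics 2009},
 London Math. Soc. Lecture Note Ser. {\bf 365},
 Cambridge University Press (2009), pp.~211--287.

\bibitem{Brown} W.G.~Brown,
 On graphs that do not contain a Thomsen graph,
 {\em Canad. Math. Bull.} {\bf 9} (1966), 281--285.

\bibitem{Con} D.~Conlon,
 Combinatorial theorems relative to sparse sets,
 preprint (2026). \texttt{arXiv:2608.01525}.

\bibitem{CFSZ} D.~Conlon, J.~Fox, B.~Sudakov and Y.~Zhao,
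 The regularity method for graphs with few 4-cycles,
 {\em J. London Math. Soc.} {\bf 104} (2021), 2376--2401.

\bibitem{CFZ} D.~Conlon, J.~Fox and Y.~Zhao,
 Extremal results in sparse pseudorandom graphs,
 {\em Adv. Math.} {\bf 256} (2014), 206--290.

\bibitem{CG} D.~Conlon and W.T.~Gowers,
 Combinatorial theorems in sparse random sets,
 {\em Ann. of Math.} {\bf 184} (2016), 367--454.

\bibitem{ERS} P.~Erd\H os, A.~R\'enyi and V.T.~S\'os,
 On a problem of graph theory,
 {\em Studia Sci. Math. Hungar.} {\bf 1} (1966), 215--235.

\bibitem{Fei} Y.~Fei,
 Testing properties of edge distributions,
 preprint (2026). \texttt{arXiv:2603.22702}.

\bibitem{HMO} Y.~Hiramine, M.~Matsumoto and T.~Oyama,
 On some extension of 1-spread sets,
 {\em Osaka J. Math.} {\bf 24} (1987), 123--137.

\bibitem{Knuth} D.E.~Knuth,
 Finite semifields and projective planes,
 {\em J. Algebra} {\bf 2} (1965), 182--217.

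\bibitem{KST} T.~K\H ov\'ari, V.T.~S\'os and P.~Tur\'an,
 On a problem of K.~Zarankiewicz,
 {\em Colloq. Math.} {\bf 3} (1954), 50--57.

\bibitem{RS} I.Z.~Ruzsa and E.~Szemer\'edi,
 Triple systems with no six points carrying three triangles,
 in {\em Combinatorics (Keszthely, 1976)}, Vol.~II,
 North-Holland (1978), pp.~939--945.

\bibitem{TV} C.~Timmons and J.~Verstra\"ete,
 A counterexample to sparse removal,
 {\em European J. Combin.} {\bf 44} (2015), 77--86.
 \texttt{arXiv:1312.2994}.

\end{thebibliography}

\end{document}
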